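# A short proof of the inviscid limit for the compressible Euler system with non-local interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Březina and Mácha proved that dissipative measure-valued solutions of a viscous swarming model converge, as the viscosity vanishes, to the strong solution of the corresponding Euler system. We give a short, self-contained proof. After the interaction energy is removed from the energy inequality, friction, attraction–repulsion and alignment enter only through one acceleration field, and one Lipschitz estimate controls all three. The proof uses no monotonicity of the friction and no sign, symmetry or continuity of the alignment kernel.

## 1. Introduction

On the flat torus $\Omega=\mathbb R^N/(2\mathbb Z)^N$ consider

$$
\begin{aligned}
\partial_t\rho+\operatorname{div}(\rho u)&=0,\\
\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla p(\rho)&=\varepsilon\Delta u+\rho\,a[\rho,\rho u](x,u),
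\end{aligned}\tag{1}
$$

where

$$
a[\rho,m](x,v)=\big(1-H(|v|^2)-\psi*\rho\big)v+\psi*m-\nabla K*\rho \tag{2}
$$

is the acceleration of an individual with position $x$ and velocity $v$. Here $H$ models friction, $K$ attraction and repulsion, and $\psi$ alignment.

### Previous results

For $\varepsilon=0$, Carrillo, Feireisl, Gwiazda and Świerczewska-Gwiazda [3] proved that a dissipative weak solution coincides with a Lipschitz solution having the same data. The main theorem of Březina and Mácha [2, Theorem 1.4] states that dissipative measure-valued solutions of (1) converge to the strong inviscid solution as $\varepsilon\to0$. Their separate existence theorem is neither used nor reproved here.

Both papers use the relative entropy method of Dafermos and DiPerna [5, 6], which was extended to measure-valued solutions in [1, 8]. Later work treats general conservation laws without sources [10], singular alignment kernels [4] and pressureless systems [11]. These results do not contain the theorem of [2], and I know of no proof of it in the literature simpler than the original.

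That proof starts from a general relative entropy inequality, stated by analogy with [8]. It then estimates fourteen labelled terms, using a different mechanism for each force.

- **Attraction–repulsion.** The quantity $\frac12\int(\rho-r)K*(\rho-r)$, where $r$ is the limit density, is added to the relative entropy. Since it has no sign, it is later removed by a second evolution identity, following [3].
- **Alignment.** The terms are symmetrized in doubled variables, and $\psi\ge0$ is used to discard one of them. Symmetrized alignment terms are also used in [4, 11].
- **Friction.** The function $H$ is split into a monotone part and a compactly supported part.

### What is new

We keep the relative entropy but need none of these three arguments, nor the general inequality. Testing the continuity equation with $K*\rho$ removes the interaction energy *before* the two solutions are compared. The forces then contribute a single term, which we bound in absolute value by estimate (9) below. The proof quotes no result from the literature.

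It also gives a stronger theorem. The assumptions of [2] are those in (A) below together with the following, all of which we drop:

- $\psi$ is $C^1$, even and nonnegative;
- $K$ is $C^2$;
- $H$ is $C^2$, nonnegative, eventually nondecreasing and bounded by its limit at infinity;
- $\liminf_{s\to\infty}p'(s)>0$, and $N\in\{2,3\}$.

Several ingredients are known. The test functions in Step 2 and the inequalities in the Lemma are standard; see [8, 9]. Identity (5) appears as a formal computation in [3, §4], where it serves to introduce the interaction energy. The field (2) is that of the underlying Vlasov equation, and comparing such fields by a Lipschitz bound is in the spirit of Dobrushin [7].

## 2. Statement

Let $P(s)=s\int_1^s p(z)z^{-2}\,dz$. We assume:

$$
\begin{gathered}
p\in C[0,\infty)\cap C^2(0,\infty),\quad p(0)=0,\quad p'>0\text{ on }(0,\infty),\quad \liminf_{s\to\infty}\frac{P(s)}{p(s)}>0;\\
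H\text{ is bounded and locally Lipschitz on }[0,\infty);\\
K\text{ is even and Lipschitz};\qquad \psi\in L^\infty(\Omega).
\end{gathered}\tag{A}
$$

With $P(0)=0$, the function $P$ is continuous and bounded below on $[0,\infty)$. For $s>0$ it satisfies $sP'-P=p$ and $sP''=p'$.

Let $\nu_{t,x}$ be a measurable family of probability measures in the variables $(s,v)\in[0,\infty)\times\mathbb R^N$. Write $\langle F\rangle=\int F\,d\nu_{t,x}$ and

$$
\rho=\langle s\rangle,\qquad m=\langle sv\rangle,\qquad u=\langle v\rangle,\qquad a=a[\rho,m](x,v),\qquad X=\partial_t+v\cdot\nabla_x .
$$

We abbreviate $\int=\int_\Omega dx$ and $\iint=\int_0^\tau\!\int_\Omega dx\,dt$. In an increment $[\,\cdot\,]_0^\tau$, the value at time $0$ is computed from the initial datum $\nu_{0,x}=\delta_{(\rho_0(x),u_0(x))}$. Fix $T>0$ and a constant $c_0$, both independent of $\varepsilon$.

**Definition.** A pair $(\nu,\mathcal D)$ with $0\le\mathcal D\in L^\infty(0,T)$ is a *dissipative measure-valued solution* of (1) if the following hold. For all $\tau\in[0,T]$ and all scalar $\varphi$ and vector-valued $\phi$ in $C^1([0,T]\times\Omega)$,

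$$
\Big[\int\rho\varphi\Big]_0^\tau=\iint\langle sX\varphi\rangle, \tag{C}
$$

$$
\Big[\int m\cdot\phi\Big]_0^\tau=\iint\big\langle sv\cdot X\phi+sa\cdot\phi+p(s)\operatorname{div}\phi\big\rangle-\varepsilon\iint\nabla u:\nabla\phi+R_\tau(\phi), \tag{M}
$$

where $|R_\tau(\phi)|\le c_0\|\nabla\phi\|_\infty\int_0^\tau\mathcal D\,dt$. For almost every $\tau$,

$$
\begin{aligned}
\Big[\int\big\langle\tfrac12s|v|^2+P(s)\big\rangle+\tfrac12\int\rho\,K*\rho\Big]_0^\tau&+\mathcal D(\tau)+\varepsilon\iint|\nabla u|^2\\
&\le\iint\big\langle sv\cdot(a+\nabla K*\rho)\big\rangle+c_0\int_0^\tau\mathcal D\,dt .
\end{aligned}\tag{E}
$$

As usual, all integrals are understood to converge absolutely. In particular, the initial mass and energy are finite, and $\langle s+s|v|^2+p(s)\rangle$ and $|\nabla u|^2$ are integrable in space-time.

This is [2, Definition 1.1] in compact notation. There $R_\tau(\phi)=\int_0^\tau\!\int_\Omega\nabla\phi:d\mu(t)\,dt$ for a concentration measure of total variation at most $c_0\mathcal D(t)$, and we keep only the resulting bound. The force terms agree with those of [2] because (2) gives

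$$
\begin{aligned}
\langle sa\rangle&=\langle(1-H(|v|^2))sv\rangle-\rho\,\nabla K*\rho+\rho\,\psi*m-m\,\psi*\rho,\\
\langle sv\cdot(a+\nabla K*\rho)\rangle&=\langle(1-H(|v|^2))s|v|^2\rangle-\langle s|v|^2\rangle\,\psi*\rho+m\cdot(\psi*m).
\end{aligned}
$$

A *strong solution* is a Lipschitz pair $(r,U)$ on $[0,T]\times\Omega$, with $\min r>0$, that satisfies (1) with $\varepsilon=0$ almost everywhere. This includes $C^1$ solutions. For $F=p$ or $F=P$, put $F(s|r)=F(s)-F(r)-F'(r)(s-r)$. The relative entropy $\mathcal E$ is defined by

$$
w=v-U,\qquad \eta=\tfrac12s|w|^2+P(s|r),\qquad \mathcal E(t)=\int\langle\eta\rangle .
$$

**Theorem.** *Assume (A), and let $(r,U)$ be a strong solution. There is a constant $C$, depending only on $N,p,H,K,\psi,c_0,r,U$, such that for every $\varepsilon>0$, every dissipative measure-valued solution with $\mathcal E(0)\le1$ satisfies*

$$
\mathcal E(\tau)+\mathcal D(\tau)\le e^{C\tau}\Big(\mathcal E(0)+\frac\varepsilon4\|\nabla U\|^2_{L^2((0,T)\times\Omega)}\Big)\quad\text{for a.e. }\tau\in(0,T). \tag{3}
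$$

*In particular, if a family of solutions $(\nu^\varepsilon,\mathcal D^\varepsilon)$ satisfies $\mathcal E^\varepsilon(0)\to0$ as $\varepsilon\to0$, then*

$$
\operatorname*{ess\,sup}_{(0,T)}\mathcal E^\varepsilon\to0\qquad\text{and}\qquad\operatorname*{ess\,sup}_{(0,T)}\mathcal D^\varepsilon\to0 .
$$

The last assertion contains [2, Theorem 1.4].

## 3. Proof

The letter $C$ denotes constants with the dependence stated in the Theorem. Let $[r_-,r_+]\subset(0,\infty)$ be the range of the strong density.

**Lemma.** *For all $s\ge0$ and $r\in[r_-,r_+]$,*

$$
|p(s|r)|+\frac{(s-r)^2}{1+s}\le C\,P(s|r). \tag{4}
$$

*Proof.* Since $P''>0$, the quotient of the left side by $P(s|r)$ is continuous off the diagonal $s=r$. It is bounded near the diagonal by Taylor's formula. By compactness, it remains to consider large $s$.

For $s\ge2r_+$ we have $\partial_sP(s|r)\ge P'(2r_+)-P'(r_+)>0$, so $s\le CP(s|r)$ for $s\ge3r_+$. Hence, for large $s$, the left side of (4) is at most

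$$
p(s)+Cs\le C\big(P(s)+s\big)\le C\big(P(s|r)+s\big)\le CP(s|r).\qquad\square
$$

### Preliminaries

Taking $\varphi=1$ in (C) shows that mass is conserved. Since $s\le1+2r+(s-r)^2/(1+s)$, the Lemma gives

$$
\int\rho(t)=\int\rho_0\le C(1+\mathcal E(0))\le C .
$$

The interaction energy and the right side of (E) are bounded in $\tau$. Therefore $m\in L^\infty(0,T;L^1(\Omega))$ and $\mathcal E\in L^\infty(0,T)$. We need no uniformity in $\varepsilon$ in these two bounds.

Relations (C) and (M), including the bound on $R_\tau$, extend to Lipschitz test functions by mollification. Indeed, the mollified functions converge uniformly, their derivatives converge boundedly and almost everywhere, and $\|\nabla\phi\|_\infty$ does not increase.

### Step 1. Remove the interaction energy

Let $V=K*\rho$. Testing (C) with $K(x-\cdot)$ gives

$$
\partial_tV(t,x)=-\int_\Omega\nabla K(x-y)\cdot m(t,y)\,dy .
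$$

Both $\partial_tV$ and $\nabla V=\nabla K*\rho$ are bounded, so $V$ is Lipschitz. Since $\nabla K$ is odd, $\int\rho\,\partial_tV=\int m\cdot\nabla V$. Thus (C) with $\varphi=V/2$ reads

$$
\Big[\tfrac12\int\rho\,K*\rho\Big]_0^\tau=\iint m\cdot\nabla K*\rho . \tag{5}
$$

Subtracting (5) from (E) leaves

$$
\Big[\int\big\langle\tfrac12s|v|^2+P(s)\big\rangle\Big]_0^\tau+\mathcal D(\tau)+\varepsilon\iint|\nabla u|^2\le\iint\langle sv\cdot a\rangle+c_0\int_0^\tau\mathcal D\,dt . \tag{6}
$$

### Step 2. Compare the two solutions

Put $h=P'(r)$ and $A=a[r,rU](x,U)$. Then

$$
\eta=\big(\tfrac12s|v|^2+P(s)\big)-sv\cdot U+s\big(\tfrac12|U|^2-h\big)+p(r).
$$

Accordingly, take (6), subtract (M) with $\phi=U$, add (C) with $\varphi=\frac12|U|^2-h$, and add the identity

$$
\Big[\int p(r)\Big]_0^\tau=\iint\big(p(r)-rp'(r)\big)\operatorname{div}U,
$$

which follows from $\partial_tp(r)=-U\cdot\nabla p(r)-rp'(r)\operatorname{div}U$. Since $\nabla u:\nabla U-|\nabla u|^2\le\frac14|\nabla U|^2$, we obtain

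$$
\mathcal E(\tau)+\mathcal D(\tau)\le\mathcal E(0)+\frac\varepsilon4\iint|\nabla U|^2+C\int_0^\tau\mathcal D\,dt+\iint\langle G\rangle, \tag{7}
$$

where

$$
G=s\,(w\cdot a-w\cdot XU-Xh)+\big(p(r)-rp'(r)-p(s)\big)\operatorname{div}U .
$$

As $X=(\partial_t+U\cdot\nabla)+w\cdot\nabla$, the equations for $(r,U)$ say that

$$
XU=A-\nabla h+(w\cdot\nabla)U,\qquad Xh=-p'(r)\operatorname{div}U+w\cdot\nabla h .
$$

On substitution the terms $w\cdot\nabla h$ cancel. Using the Lemma for the last inequality, we get

$$
\begin{aligned}
G&=s\,w\cdot(a-A)-s\,w\cdot(w\cdot\nabla)U-p(s|r)\operatorname{div}U\\
&\le s|w|\,|a-A|+C\eta .
\end{aligned}\tag{8}
$$

### Step 3. Estimate all forces at once

By (2),

$$
\begin{aligned}
a-A={}&\big(1-H(|v|^2)-\psi*\rho\big)w-\big(H(|v|^2)-H(|U|^2)\big)U\\
&-U\,\psi*(\rho-r)+\psi*(m-rU)-\nabla K*(\rho-r).
\end{aligned}
$$

We have $|H(|v|^2)-H(|U|^2)|\le C|w|$: for $|w|\le1$ because $H$ is locally Lipschitz and $U$ is bounded, and for $|w|>1$ because $H$ is bounded. So the first line is bounded by $C|w|$.

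The kernels in the second line are bounded, and $\rho-r=\langle s-r\rangle$ and $m-rU=\langle sw+(s-r)U\rangle$. Therefore

$$
|a-A|\le C\big(|w|+d(t)\big),\qquad\text{where}\quad d(t)=\int\big\langle|s-r|+s|w|\big\rangle . \tag{9}
$$

By the Lemma, $(|s-r|+s|w|)^2\le C(1+s)\eta$. The Cauchy–Schwarz inequality and the mass bound give

$$
d^2\le C\Big(\int\langle1+s\rangle\Big)\Big(\int\langle\eta\rangle\Big)\le C\mathcal E .
$$

Combining this with (8) and (9), we find

$$
\int\langle G\rangle\le C\int\big\langle s|w|^2+s\,d^2+\eta\big\rangle\le C\mathcal E .
$$

Insert this into (7). Gronwall's inequality, applied to the bounded function $\mathcal E+\mathcal D$, yields (3). $\blacksquare$

## 4. The order in $\varepsilon$ is optimal

The following example is not needed for the proof. It shows that the factor $\varepsilon$ in (3) cannot be replaced by $o(\varepsilon)$ in this class of solutions, even under the assumptions of [2].

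Take $p(s)=s^2$, $H\equiv1$ and $K=\psi=0$, so that $a=0$ and $P(s)=s^2-s$. The shear flow $r=1$, $U=\sin(\pi x_2)e_1$ is a strong solution. For $\varepsilon\le1/(\pi^2T)$ put $\theta=\pi^2\varepsilon t/16\le1/16$. Let $\nu_{0,x}=\delta_{(1,U)}$ and, for $t>0$,

$$
\nu_{t,x}=\frac1{1+\theta}\,\delta_{(1+\theta,\,(1-8\theta)U)}+\frac\theta{1+\theta}\,\delta_{(0,\,(17\theta-1)U/(2\theta))}.
$$

Then $\rho=1$, $m=(1-8\theta)U$, $u=U/2$, $\langle p(s)\rangle=1+\theta$ and $\langle P(s)\rangle=\theta$. Both $m$ and $\langle sv\otimes v\rangle$ are divergence free, and $\partial_tm=\varepsilon\Delta u$. So (C) and (M) hold with $R_\tau=0$.

With $\mathcal D=0$, inequality (E) divided by $|\Omega|$ reads

$$
\tfrac14(1-8\theta)^2+\theta-\tfrac14+2\theta=\theta(16\theta-1)\le0,
$$

which is true. Finally, $\mathcal E(0)=0$, while

$$
\mathcal E(t)\ge\int\langle(s-1)^2\rangle=|\Omega|\,\theta=\frac{\pi^2|\Omega|}{16}\,\varepsilon t .
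$$
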